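\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title{Whitney Duals With and Without Labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez D'Le\'on and Hallam proved that a graded poset with a Whitney labeling has a Whitney dual. We show that the labeling can be replaced by a count in rank two. If every interval of length two has at least four middle elements, then the poset has a Whitney dual, which we construct explicitly. Three middle elements do not suffice.

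We also obtain a much stronger duality, which interchanges the Whitney numbers of chains with every rank set and applies the involution $\omega$ to the flag quasisymmetric function. Eight middle elements always give such a dual, and eight is optimal for duals whose intervals are ordinal sums of antichains. For bounded posets with large rank sizes four suffice, and four is optimal for duals of any kind.

Finally, we determine the exact scope of the original construction. For a labeling with the rank two switching property, it produces a Whitney dual if and only if the braid relation holds. All intervals of this dual are bowtie-free and snellable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper a \emph{graded poset of rank $n$} is a finite poset with a minimum $\zero$ in which all maximal chains have length $n$. It is \emph{bounded} if it also has a maximum $\one$. We write $\rho$ for the rank function and $\mu$ for the M\"obius function, and we follow \cite[Chapter 3]{Stanley} for other terminology. The \emph{Whitney numbers} of the first and second kind are
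\[
w_k(P)=\sum_{\rho(x)=k}\mu(\zero,x),\qquad W_k(P)=|\{x\in P\mid \rho(x)=k\}|.
\]

\begin{definition}[\cite{GH}]
Graded posets $P$ and $Q$ are \emph{Whitney duals} if $|w_k(P)|=W_k(Q)$ and $|w_k(Q)|=W_k(P)$ for every $k$.
\end{definition}

\begin{example}\label{ex:ranktwo}
Let $P$ be bounded of rank two, with $q\ge2$ atoms. Form $Q$ from $q$ atoms by putting one element above the first two atoms and a separate element above each of the others. Then $Q$ has $q-1=w_2(P)$ elements of rank two, and their M\"obius values add up to $1=W_2(P)$. So $Q$ is a Whitney dual of $P$.
\end{example}

Gonz\'alez D'Le\'on and Hallam introduced this notion and gave a way to produce examples. They start from a CR-labeling $\lambda$ with the \emph{rank two switching property}, which allows two consecutive increasing labels on a chain to be exchanged. Identifying the saturated chains from $\zero$ that are related by exchanges gives a poset $Q_\lambda(P)$. They call $\lambda$ a \emph{generalized Whitney labeling} if the exchanges satisfy a braid relation and a cancellation law. Their Whitney labelings are a special case. We recall the definitions in Section~\ref{sec:labelings}.

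\begin{theorem}[{\cite[Theorem 1.6 and Section 3]{GH}}]\label{thm:GH}
If $\lambda$ is a generalized Whitney labeling of $P$, then $Q_\lambda(P)$ is a Whitney dual of $P$.
\end{theorem}

Theorem~\ref{thm:GH} has since been applied to operadic partition posets \cite{GHQ} and to the quotient order on lattice path matroids \cite{BDKL}. Each application requires a suitable labeling, and this leads to the following problem.

\begin{question}[{cf.\ \cite[Question 7.1]{GH}}]\label{q:nolabels}
Can Whitney duals be constructed by a general method that uses no labeling?
\end{question}

We give such a method. Its hypothesis comes from Bayer and Hetyei \cite{BayerHetyei}.

\begin{definition}
A graded poset is \emph{$q$-thick} if every interval of length two has at least $q$ elements in its middle rank.
\end{definition}

Thickness asks for no compatibility between different intervals, and it does not force any homology group to vanish. Indeed, every graded poset becomes $q$-thick when each element of rank $1,\dots,n-1$ is replaced by $q$ incomparable copies, and the original poset is a retract of the new one.

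Our method gives more than the definition of a Whitney dual asks for. For a nonempty set $S=\{s_1<\dots<s_j\}\subseteq[n]$, let $W_S(P)$ be the number of chains $x_1<\dots<x_j$ with $\rho(x_i)=s_i$, and let
\[
w_S(P)=\sum\mu(\zero,x_1)\mu(x_1,x_2)\cdots\mu(x_{j-1},x_j),
\]
where the sum is over the same chains.

\begin{definition}
Graded posets $P$ and $Q$ of rank $n$ are \emph{flag Whitney duals} if
\[
(-1)^{\max S}w_S(P)=W_S(Q)\quad\text{and}\quad(-1)^{\max S}w_S(Q)=W_S(P)
\]
for every nonempty $S\subseteq[n]$.
\end{definition}

The one-element sets $S$ already give Whitney duality. Flag duality prescribes the entire flag $f$-vector of $Q$. It implies the identity $F_Q=\omega F_P$ between flag quasisymmetric functions, which is proved for $Q_\lambda(P)$ in \cite[Theorem 1.8]{GH}.

Call a graded poset \emph{layered} if each of its intervals is an ordinal sum of antichains. Such intervals are shellable. The following is our main result.

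\begin{theorem}\label{thm:main}
Let $P$ be a graded poset of rank $n$.
\begin{enumerate}
\item[(a)] If $P$ is $4$-thick, then $P$ has a layered Whitney dual.
\item[(b)] If $P$ is $8$-thick, then $P$ has a layered flag Whitney dual whose M\"obius function takes only the values $0$ and $\pm1$.
\item[(c)] There is a number $N(n)$ such that, if $P$ is bounded and $4$-thick and $W_k(P)\ge N(n)$ for $0<k<n$, then $P$ has a layered flag Whitney dual.
\end{enumerate}
In each case the dual is constructed explicitly from the numbers $W_S(P)$.
\end{theorem}

None of the three thickness bounds can be lowered.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For all $n\ge6$ and all $N$ there is a bounded $3$-thick poset $P$ of rank $n$, with $W_k(P)\ge N$ for $0<k<n$, that has no Whitney dual.
\item[(b)] There is a bounded $7$-thick poset that has no layered flag Whitney dual.
\end{enumerate}
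\end{theorem}

Theorem~\ref{thm:main} applies to posets that have no generalized Whitney labeling (Example~\ref{ex:nolabeling}). It does not apply to thin posets such as Boolean lattices, so labelings keep their role. For them we turn Theorem~\ref{thm:GH} into an equivalence, remove the cancellation hypothesis, and strengthen the conclusion.

\begin{theorem}\label{thm:braid}
Let $\lambda$ be a CR-labeling of $P$ with the rank two switching property. The following are equivalent.
\begin{enumerate}
\item $\lambda$ satisfies the braid relation.
\item $\lambda$ is a generalized Whitney labeling.
\item $Q_\lambda(P)$ is a flag Whitney dual of $P$.
\item $Q_\lambda(P)$ is a Whitney dual of $P$.
\end{enumerate}
When they hold, every interval of $Q_\lambda(P)$ is bowtie-free and snellable.
\end{theorem}

The closest earlier work on thick posets is \cite{BayerHetyei}. Building on Billera and Hetyei \cite{BilleraHetyei}, it describes the closed cone spanned by their flag $f$-vectors. Our problem is to realize one prescribed vector exactly, by a single poset. We borrow a deformed M\"obius function from \cite{BayerHetyei} and a family of examples from \cite{BilleraHetyei}. The number four enters through a recursion that is familiar from the Golod--Shafarevich inequality \cite{GS} and from Shearer's form of the local lemma \cite{Shearer}.

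Section~\ref{sec:layered} reduces the construction of a layered flag dual to a system of linear equations and inequalities. In Section~\ref{sec:thick} we solve the system and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:without} and Theorem~\ref{thm:braid} in Section~\ref{sec:labelings}. Section~\ref{sec:open} lists what remains open.

\section{Flag Whitney duals and layered posets}\label{sec:layered}

\subsection{Flag $h$-vectors}
Let $P$ have rank $n$. For $k\in[n]$, $S\subseteq[k-1]$ and a real number $\gamma>0$, put
\begin{equation}\label{eq:beta}
\beta^\gamma_k(S)=\sum_{T\subseteq S}(-\gamma)^{|S\setminus T|}\,W_{T\cup\{k\}}(P).
\end{equation}
The inverse relation is
\begin{equation}\label{eq:inverse}
W_{S\cup\{k\}}(P)=\sum_{T\subseteq S}\gamma^{|S\setminus T|}\,\beta^\gamma_k(T).
\end{equation}
For $\gamma=1$ we write $\beta_k(P;S)$. This is the flag $h$-vector of $[\zero,x]$, summed over all $x$ of rank $k$. For general $\gamma$ we get, up to normalization, the deformed M\"obius function of \cite[Section 4]{BayerHetyei} on rank-selected subposets.

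Let $P_{\le k}$ be the subposet of elements of rank at most $k$. Ehrenborg's flag quasisymmetric function \cite{Ehrenborg}, summed over maximal intervals as in \cite{GH}, is
\[
F_{P_{\le k}}=\sum_{S\subseteq[k-1]}\beta_k(P;S)L_{S,k}.
\]
Here the $L_{S,k}$ are the fundamental quasisymmetric functions. The involution $\omega$ sends $L_{S,k}$ to $L_{S^c,k}$, where $S^c=[k-1]\setminus S$.

\begin{lemma}\label{lem:flag}
Graded posets $P$ and $Q$ of rank $n$ are flag Whitney duals if and only if $\beta_k(Q;S^c)=\beta_k(P;S)$ for all $k\in[n]$ and $S\subseteq[k-1]$. Equivalently, $F_{Q_{\le k}}=\omega F_{P_{\le k}}$ for all $k\in[n]$.
\end{lemma}

\begin{proof}
Apply Philip Hall's theorem \cite[Proposition 3.8.5]{Stanley} to each factor in the definition of $w_{S\cup\{k\}}$, and then use \eqref{eq:inverse}. This gives
\[
(-1)^kw_{S\cup\{k\}}(Q)=\sum_{S\subseteq U\subseteq[k-1]}(-1)^{k-1-|U|}W_{U\cup\{k\}}(Q)=\sum_{T\subseteq S}\beta_k(Q;T^c).
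\]
The right side equals $W_{S\cup\{k\}}(P)=\sum_{T\subseteq S}\beta_k(P;T)$ for all $S$ exactly when $\beta_k(Q;T^c)=\beta_k(P;T)$ for all $T$. This last condition is symmetric in $P$ and $Q$.
\end{proof}

\subsection{Shapes}
Let $Q$ be layered and let $X\in Q$ have rank $k\ge1$. The \emph{shape} of $X$ is the word $u=u_1\cdots u_{k-1}$ in which $u_i$ counts the elements of rank $i$ below $X$. If $X'<X$ has rank $j$, then
\begin{equation}\label{eq:mulayered}
\mu(X',X)=(-1)^{k-j}\prod_{j<i<k}(u_i-1).
\end{equation}
We write $|u|=k-1$, and for $S\subseteq[k-1]$ we put
\[
O(u)=\{i\mid u_i=1\},\qquad \pi_S(u)=\prod_{i\in S}u_i\prod_{i\in S^c}(u_i-1).
\]
Note that $\pi_S(u)=0$ unless $O(u)\subseteq S$.

\begin{lemma}\label{lem:system}
Let $Q$ be layered of rank $n$, with $c(u)$ elements of shape $u$. Then $Q$ is a flag Whitney dual of the rank $n$ poset $P$ if and only if
\begin{equation}\label{eq:system}
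\sum_{|u|=k-1}c(u)\,\pi_S(u)=W_{S\cup\{k\}}(P)\qquad\text{for all }k\in[n]\text{ and }S\subseteq[k-1].
\end{equation}
\end{lemma}

\begin{proof}
An element of shape $u$ lies above $\prod_{i\in T}u_i$ chains with rank set $T$. Hence $\beta_k(Q;T)=\sum_uc(u)\prod_{i\in T}(u_i-1)$, and the left side of \eqref{eq:system} is $\sum_{T\subseteq S}\beta_k(Q;T^c)$. Now apply Lemma~\ref{lem:flag}.
\end{proof}

A nonnegative integer solution of \eqref{eq:system} need not come from a graded poset. Every element needs suitable elements below it, and every element of rank less than $n$ must be covered. The next proposition gives conditions under which both requirements can be met.

Call two elements \emph{twins} if they cover the same elements. Suppose that a poset is built one rank at a time, and that each new element covers a nonempty set of pairwise twins. By induction, all its intervals are ordinal sums of antichains. An element that covers $m$ twins of shape $u$ has shape $um$.

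\begin{proposition}\label{prop:assembly}
Let $n\ge2$, and let $A$ be a set of positive integers with minimum $1$ and maximum $M$. For each word $u$ over $A$ with $|u|\le n-1$, let $c(u)$ be a nonnegative integer. Assume that
\begin{enumerate}
\item[(C1)] $c(u)\ge M$ for $|u|\le n-2$;
\item[(C2)] $c(u1)\ge c(u)+M$ and $c(u11)\ge c(u)$ for $|u|\le n-3$;
\item[(C3)] $\sum_{m\in A}m\,c(um)\ge c(u)$ for $|u|=n-2$.
\end{enumerate}
Then there is a layered graded poset of rank $n$ that has $c(u)$ elements of shape $u$ for each such word, and no elements of other shapes.
\end{proposition}

\begin{proof}
Take disjoint sets $V_u$ with $|V_u|=c(u)$. For $|u|\le n-2$, split $V_u=B_u\sqcup R_u$ with
\[
|R_u|=\min\{c(u)-M,\;c(u1)\}.
\]
This is possible by (C1), and $|B_u|\ge M$. We define the cover relations by induction on $|u|$, keeping the elements of each $B_u$ pairwise twins. For the empty word $u$, every element of $V_u$ covers $\zero$.

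Let $|u|\le n-3$. For each $m\ge2$ in $A$, let all elements of $V_{um}$ cover the same $m$ elements of $B_u$. Let all elements of $B_{u1}$ cover the same single element of $B_u$. By (C2) we have $|R_{u1}|\ge c(u)$. So we can let each element of $R_{u1}$ cover one element of $V_u$ in such a way that all of $V_u$ is covered.

Let $|u|=n-2$. Use $|R_u|$ elements of $V_{u1}$ to cover the elements of $R_u$, one each. Each remaining element of $V_{um}$, for $m\in A$, will cover an $m$-element subset of $B_u$. By (C3) the sizes of these subsets add up to at least $c(u)-|R_u|=|B_u|$. If we take them one after another in a cyclic order on $B_u$, then all of $B_u$ is covered.

Every element of $V_u$ now has shape $u$, and every maximal element has rank $n$.
\end{proof}

\section{The Whitney duals of a thick poset}\label{sec:thick}

\subsection{Inequalities for thick posets}
Let $P$ be $q$-thick of rank $n$. By varying one element of a saturated chain, we see that an interval $[x,y]$ has at least $q$ elements of each rank strictly between $\rho(x)$ and $\rho(y)$. In particular, every element of rank at most $n-2$ is covered by at least $q$ elements.

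Fix $\gamma>0$ and define
\begin{equation}\label{eq:theta}
\theta_1=q,\qquad\theta_{k+1}=q\Bigl(1-\frac{\gamma}{\theta_k}\Bigr).
\end{equation}
This sequence decreases for as long as it stays positive.

\begin{proposition}\label{prop:growth}
Suppose that $\theta_1,\dots,\theta_n$ are positive. For $k\in[n]$ and $S\subseteq[k-1]$ we have
\begin{align}
\beta^\gamma_k(S)&\ge(\theta_n/q)^{|S|}\,W_{S\cup\{k\}}(P)>0,\label{eq:lower}\\
\beta^\gamma_{k+1}(S\cup\{k\})&\ge
\begin{cases}
\theta_{k+1}\,\beta^\gamma_k(S)&\text{if }k\le n-2,\\
(\theta_n/q)\,\beta^\gamma_k(S)&\text{if }k=n-1.
\end{cases}\label{eq:growth}
\end{align}
For $n\ge 2$ and $S\subseteq[n-2]$ we also have
\begin{equation}\label{eq:top}
\beta^\gamma_n(S\cup\{n-1\})+\gamma\,\beta^\gamma_n(S)\ge\beta^\gamma_{n-1}(S),
\end{equation}
with equality if $P$ is bounded.
\end{proposition}

\begin{proof}
Let $f_T(y)$ count the chains below $y$ with rank set $T$, so that $f_\emptyset=1$. For $S\subseteq[k-1]$ and $\rho(y)\ge k$, put
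\[
g_S(y)=\sum_{T\subseteq S}(-\gamma)^{|S\setminus T|}f_T(y).
\]
Then $\beta^\gamma_k(S)=\sum_{\rho(y)=k}g_S(y)$. For a function $g$ and $j<\rho(y)$, write
\[
\Delta_jg(y)=\sum_{x<y,\ \rho(x)=j}g(x).
\]
Since $\Delta_kf_T=f_{T\cup\{k\}}$, on elements of rank greater than $k$ we have
\begin{equation}\label{eq:grec}
g_{S\cup\{k\}}=\Delta_kg_S-\gamma g_S.
\end{equation}

We claim that, for $S\subseteq[k-1]$, the function $g_S$ is positive on all elements of rank at least $k$, and that
\begin{equation}\label{eq:expand}
\Delta_jg_S(y)\ge\theta_k\,g_S(y)\qquad\text{whenever }k\le j<\rho(y).
\end{equation}
For $k=1$ this follows from thickness. Assume the claim for some $k<n$, and let $S\subseteq[k-1]$. As $\theta_{k+1}\le\theta_k$, the claim for $k+1$ holds for $S$ itself. For $S\cup\{k\}$, equations \eqref{eq:grec} and \eqref{eq:expand} give
\begin{equation}\label{eq:sandwich}
\frac{\theta_{k+1}}{q}\,\Delta_kg_S\le g_{S\cup\{k\}}\le\Delta_kg_S,
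\end{equation}
so $g_{S\cup\{k\}}$ is positive. Let $k<j<\rho(y)$. Each $x<y$ of rank $k$ lies below at least $q$ elements of rank $j$ in $[\zero,y]$. Therefore
\[
\Delta_jg_{S\cup\{k\}}(y)\ge\frac{\theta_{k+1}}{q}\,\Delta_j\Delta_kg_S(y)\ge\theta_{k+1}\,\Delta_kg_S(y)\ge\theta_{k+1}\,g_{S\cup\{k\}}(y).
\]
This proves the claim.

Iterating the left inequality of \eqref{eq:sandwich} gives $g_S\ge(\theta_n/q)^{|S|}f_S$, and hence \eqref{eq:lower}. Next, let $d(x)$ be the number of elements that cover $x$. Then
\[
\sum_{\rho(y)=k+1}\Delta_kg_S(y)=\sum_{\rho(x)=k}d(x)\,g_S(x).
\]
Here $d(x)\ge q$ if $k\le n-2$. If $k=n-1$, then $d(x)\ge1$, with equality when $P$ is bounded. So \eqref{eq:growth} follows from \eqref{eq:sandwich}, and \eqref{eq:top} follows from \eqref{eq:grec}.
\end{proof}

For $q=4$ and $\gamma=1$, the solution of \eqref{eq:theta} is
\begin{equation}\label{eq:critical}
\theta_k=\frac{2(k+1)}{k}.
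\end{equation}
By Hall's theorem, $\beta_k(P;[k-1])=(-1)^kw_k(P)$. This has the following consequence.

\begin{corollary}\label{cor:mobius}
If $[x,y]$ is an interval of length $r\ge1$ in a $4$-thick poset, then
\[
(-1)^r\mu(x,y)\ge(r+1)2^{r-2}.
\]
\end{corollary}

\begin{proof}
The case $r=1$ is clear. For $r\ge2$ the interval is $4$-thick and has at least four atoms. Applying \eqref{eq:growth} to it gives
\[
(-1)^r\mu(x,y)\ge4\cdot\theta_2\cdots\theta_{r-1}\cdot\frac{\theta_r}{4}=(r+1)2^{r-2}.\qedhere
\]
\end{proof}

\subsection{Constructing the duals}
If $n\le1$, then $Q=P$ satisfies all three parts of Theorem~\ref{thm:main}. We assume from now on that $n\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $a_k=(-1)^kw_k(P)$ and $b_k=W_k(P)$. Then $a_1=b_1$, and Corollary~\ref{cor:mobius} gives
\begin{equation}\label{eq:ab}
a_k\ge(k+1)2^{k-2}b_k\qquad(1\le k\le n).
\end{equation}
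We build a layered poset with $a_k$ elements of rank $k$. Exactly $b_k$ of them will have shape $22\cdots2$, and the shapes of the others will contain a $1$. By \eqref{eq:mulayered}, such a poset is a Whitney dual of $P$.

Suppose that $n=2$. Then $a_2+b_2=W_{\{1,2\}}(P)\ge b_1$. Start with $b_1$ atoms, and add $b_2$ elements that cover two atoms and $a_2-b_2$ elements that cover one atom, so that every atom is covered.

Now let $n\ge3$. By \eqref{eq:growth}, \eqref{eq:critical} and \eqref{eq:ab},
\begin{equation}\label{eq:middle}
a_k-b_k\ge a_k/2\ge a_{k-1}\qquad(2\le k\le n-1).
\end{equation}
Moreover, $a_n\ge\frac{n+1}{2n}a_{n-1}$ and $a_{n-2}\le\frac{n-1}{2n}a_{n-1}$. Together with \eqref{eq:ab}, these give
\begin{equation}\label{eq:last}
a_n-a_{n-2}\ge\max\Bigl\{\frac{a_{n-1}}{n},\frac{2a_n}{n+1}\Bigr\}\ge\max\{b_{n-1},b_n\}.
\end{equation}

For $1\le k\le n-1$, take $b_k$ \emph{main} elements and $a_k-b_k$ \emph{auxiliary} elements of rank $k$. For $2\le k\le n-1$, let all main elements of rank $k$ cover the same two main elements of rank $k-1$. Let each auxiliary element of rank $k$ cover a single element. By \eqref{eq:middle}, we can arrange that every element of rank $k-1$ is covered by an auxiliary element.

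For each $X$ of rank $n-2$, add an element of rank $n$ that covers all the auxiliary elements covering $X$. It remains to add $a_n-a_{n-2}$ elements of rank $n$. Let $b_n$ of them cover two main elements of rank $n-1$, and let each of the others cover one. By \eqref{eq:last}, this can be done so that every main element of rank $n-1$ is covered. The resulting poset is graded and layered, and it has the required shapes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $q=8$ and $\gamma=2$. By induction, $\theta_k\ge4$ for all $k$. For $u\in\{1,2\}^{k-1}$, define the integer
\[
c(u)=\beta^2_k(O(u)).
\]
If $O(u)\subseteq S$, then $\pi_S(u)=2^{|S\setminus O(u)|}$. So \eqref{eq:system} is exactly \eqref{eq:inverse}.

We apply Proposition~\ref{prop:assembly} with $A=\{1,2\}$. The proof of Proposition~\ref{prop:growth} expresses $c(u)$ as a sum of $W_k(P)$ positive integers. Hence $c(u)>0$ always, and $c(u)\ge8$ when $k<n$. This gives (C1). For $|u|\le n-3$, inequality \eqref{eq:growth} gives $c(u1)\ge4c(u)$ and $c(u11)\ge c(u1)/2$, so (C2) holds. Finally, (C3) is \eqref{eq:top}.

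By Lemma~\ref{lem:system}, the resulting poset is a flag Whitney dual of $P$. Its M\"obius values are $0$ and $\pm1$ by \eqref{eq:mulayered}.
\end{proof}

\begin{example}
Let $P$ be the ordinal sum of antichains of sizes $1,8,8,1$. The dual just constructed has $8$ atoms. In rank two it has $c(2)=8$ and $c(1)=48$. In rank three it has $c(22)=1$, $c(12)=c(21)=6$ and $c(11)=36$. Its rank sizes are therefore $1,8,56,49$, and these are the numbers $|w_k(P)|$.
\end{example}

To reach thickness four we allow a third, large letter in the shapes. This brings $\gamma$ close to $1$, at the cost of a fractional solution that has to be rounded.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Take $q=4$ and $\gamma=1+2/M$. By \eqref{eq:critical} and continuity, there is an integer $M\ge3$, depending only on $n$, for which $\theta_1,\dots,\theta_n$ all exceed $2$. Put $\theta=\theta_n$ and $A=\{1,2,M\}$. Suppose that $W_k(P)\ge N$ for $0<k<n$.

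\medskip\noindent\textbf{A rational solution.}
For $u\in A^{k-1}$, put
\[
\tilde c(u)=M^{-(k-1-|O(u)|)}\,\beta^\gamma_k(O(u))>0.
\]
We have
\[
\frac{2+M}{M}=\gamma\qquad\text{and}\qquad\frac{(2-1)+(M-1)}{M}=1.
\]
So, for $T\subseteq S$, the words with $O(u)=T$ contribute $\gamma^{|S\setminus T|}\beta^\gamma_k(T)$ to $\sum_u\tilde c(u)\pi_S(u)$. By \eqref{eq:inverse}, $\tilde c$ solves \eqref{eq:system}. Proposition~\ref{prop:growth} gives
\begin{align}
\tilde c(u1)\ge\theta\,\tilde c(u),\qquad \tilde c(u11)&\ge\tfrac14\theta^2\,\tilde c(u)&&(|u|\le n-3),\label{eq:slack}\\
\sum_{m\in A}m\,\tilde c(um)&=\tilde c(u)&&(|u|=n-2).\label{eq:exact}
\end{align}
Since $W_{S\cup\{k\}}(P)\ge W_j(P)$ for every $j\in S\cup\{k\}$, inequality \eqref{eq:lower} also gives
\begin{equation}\label{eq:large}
\tilde c(u)\ge(2M)^{-n}N\qquad\text{unless $|u|=n-1$ and $O(u)=\emptyset$.}
\end{equation}

\medskip\noindent\textbf{Rounding.}
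First let $k\ne n-1$. For the words $u\in A^{k-1}$ that contain $M$, put $c(u)=\lfloor\tilde c(u)\rfloor$. The other words lie in $\{1,2\}^{k-1}$. When they are indexed by the sets $O(u)$, the integer matrix $(\pi_S(u))$ is unitriangular with respect to inclusion. Hence there are unique integers $c(u)$, for $u\in\{1,2\}^{k-1}$, that make \eqref{eq:system} hold for this $k$.

For $k=n-1$, put $c(u)=\sum_{m\in A}m\,c(um)$. Then (C3) holds. Since $P$ is bounded, for $S\subseteq[n-2]$ we get
\[
\sum_uc(u)\pi_S(u)=\sum_{u,m}c(um)\,\pi_{S\cup\{n-1\}}(um)=W_{S\cup\{n-1,n\}}(P)=W_{S\cup\{n-1\}}(P).
\]
So \eqref{eq:system} holds for every $k$.

By the construction and \eqref{eq:exact}, each difference $c(u)-\tilde c(u)$ is a linear combination of rounding errors in $(-1,0]$, with coefficients that depend only on $n$. Thus $|c(u)-\tilde c(u)|\le K$ for a constant $K=K(n)$.

\medskip\noindent\textbf{The inequalities.}
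Because $\theta>2$, inequalities \eqref{eq:slack} and \eqref{eq:large} show that (C1) and (C2) hold once $N$ is large in terms of $n$. For such $N$ we also have $c(u)\ge0$ for every word to which \eqref{eq:large} applies.

The remaining words lie in $\{2,M\}^{n-1}$. Those that contain $M$ have $c(u)\ge0$ by definition. For $u=22\cdots2$, use \eqref{eq:system} with $k=n$ and $S=\emptyset$. In this equation $c(u)$ has coefficient $1$, and every other word with a nonzero coefficient contains $M$ and was rounded down. Hence $c(u)\ge\tilde c(u)>0$. Proposition~\ref{prop:assembly} and Lemma~\ref{lem:system} now give the dual.
\end{proof}

\begin{corollary}
In each rank, all but finitely many $4$-thick lattices have a layered flag Whitney dual.
\end{corollary}

\begin{proof}
Let $P$ be a $4$-thick lattice of rank $n$, and let $0<k<n$. An element of rank greater than $k$ covers at least two elements, so by induction it is a join of elements of rank $k$. Dually, an element of rank less than $k$ is a meet of elements of rank $k$. Hence $|P|\le2^{W_k(P)+1}$. So Theorem~\ref{thm:main}(c) applies whenever $|P|\ge2^{N(n)+1}$.
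\end{proof}

\begin{remark}
The $0$-Hecke action on the dual found in \cite[Section 6]{GH} also has an analogue here. Let $Q$ be a layered flag Whitney dual of $P$, and fix a total order on $Q$. Given a maximal chain ending at $Y$, let $U_i$ replace its element of rank $i$ by the first element of rank $i$ in $[\zero,Y]$. The $U_i$ are commuting idempotents, so they define a local action of $H_n(0)$. The number of maximal chains fixed by all $U_i$ with $i\in J$ is $W_{[n]\setminus J}(Q)=\sum_{T\supseteq J}\beta_n(P;T)$. Hence the characteristic of the action is $F_P=\omega F_Q$.
\end{remark}

\section{Examples of thick posets without duals}\label{sec:without}

Both parts of Theorem~\ref{thm:sharp} use a special case of the construction of Billera and Hetyei \cite{BilleraHetyei}, thickened as in \cite{BayerHetyei}.

Fix positive integers $q,R,d,L$, and divide $[dL]$ into $d$ consecutive \emph{blocks} of size $L$. Let $y_1,\dots,y_{d-1}$ be variables with values in $[R]$, and set $y_0=y_d=1$. For $i$ in the $j$th block, the elements of rank $i$ are the tuples $(i,s,y_{j-1},y_j)$ with $s\in[q]$. One tuple lies below another if it has smaller rank and the two agree on every variable $y_t$ that they share. This relation is transitive, because each variable occurs in a set of consecutive ranks. Adding $\zero$ and $\one$ gives a poset $G(q,R,d,L)$.

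Every chain extends to an assignment of all the variables, so this poset is graded of rank $n=dL+1$. It is $q$-thick because the coordinate $s$ can be changed freely.

Call $S\subseteq[dL]$ a \emph{transversal} if it has exactly one element in each block. For $J\subseteq[d]$, let $e(J)$ be the number of indices $j$ with $j,j+1\in J$. Let $T$ be obtained from a transversal by deleting its elements in the blocks indexed by $J$. A chain with rank set $T$ involves all but $e(J)$ of the variables, so there are $q^{d-|J|}R^{d-1-e(J)}$ such chains. Hence every transversal $S$ satisfies
\begin{equation}\label{eq:G}
\beta^\gamma_n(S)=\sum_{J\subseteq[d]}(-\gamma)^{|J|}\,q^{d-|J|}\,R^{d-1-e(J)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
By \eqref{eq:G} with $\gamma=1$, the rank six poset $G(3,R,5,1)$ has
\[
\mu(\zero,\one)=-9R^4+54R^3-18R^2+6R-1.
\]
For $R=6$ this is $-613$. Let $t\ge1$, and let $H$ be the ordinal sum of antichains of sizes
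\[
1,\ 153t+1,\ 3,\ 3,\ 3,\ 3,\ 1.
\]
Then $H$ has $\mu(\zero,\one)=16\cdot153t=2448t$.

Take $H$ and $4t$ copies of $G(3,6,5,1)$, and identify all their minima and all their maxima. The result is a bounded $3$-thick poset of rank six. The number $\mu(\zero,\one)+1$ is the Euler characteristic of the proper part, so it is additive under this gluing. Thus
\[
\mu(\zero,\one)+1=4t\cdot(-612)+(2448t+1)=1,
\]
and $\mu(\zero,\one)=0$.

For $n>6$, insert $n-6$ antichains of size $4t$ one after another just below $\one$, each lying above all earlier elements other than $\one$. The poset remains $3$-thick, and $\mu(\zero,x)=0$ whenever $\rho(x)\ge6$.

In all cases we obtain a poset $P$ with $W_k(P)\ge4t$ for $0<k<n$, with $W_n(P)=1$ and with $w_n(P)=0$. A Whitney dual $Q$ would have no elements of rank $n$ and yet have $|w_n(Q)|=1$. So no Whitney dual exists.
\end{proof}

The second example has very large rank but rank sizes that stay bounded. We show that along a suitable transversal the relevant shapes can use only the letters $1$ and $2$.

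\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Take $q=d=7$ and $\gamma=2$. The numbers of sets $J\subseteq[7]$ with $e(J)=0$ and $|J|=0,1,2,3,4$ are $1,7,15,10,1$. So \eqref{eq:G} is a polynomial in $R$ with leading coefficient
\[
7^7-14\cdot7^6+60\cdot7^5-80\cdot7^4+16\cdot7^3=-5\cdot7^3.
\]
Fix $R$ so that this polynomial is negative. Put $B=7^7R^6$, choose $L>7\cdot2^7B$, and let $P=G(7,R,7,L)$.

Suppose that $P$ has a layered flag Whitney dual, with $c(u)$ elements of shape $u$. Below we consider only words with $|u|=n-1$ and $c(u)\ge1$. For a subset $O$ of a transversal, put
\begin{align*}
m(O)&=\sum_{O(u)=O}c(u)\prod_{i\notin O}(u_i-1),\\
E(O)&=\{i\mid u_i\ge3\text{ for some }u\text{ with }O(u)=O\}.
\end{align*}
All terms in \eqref{eq:system} are nonnegative, so $0\le m(O)\le W_{O\cup\{n\}}(P)\le B$. A word with $O(u)=O$ and with $r$ letters greater than $2$ contributes at least $2^r>r$ to $m(O)$. Hence $|E(O)|\le B$. Also $E(O)\cap O=\emptyset$.

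Choose a transversal $S=\{s_1<\dots<s_7\}$ uniformly at random. For $J\subseteq[7]$ and $j\notin J$, the probability that $s_j\in E(\{s_i\mid i\in J\})$ is at most $B/L$. By the choice of $L$, some transversal $S$ satisfies $E(O)\cap S=\emptyset$ for all $O\subseteq S$.

For this $S$, every word with $O(u)\subseteq S$ has $u_i=2$ for all $i\in S\setminus O(u)$. So \eqref{eq:system} becomes
\[
W_{T\cup\{n\}}(P)=\sum_{O\subseteq T}2^{|T\setminus O|}\,m(O)\qquad(T\subseteq S).
\]
Comparing this with \eqref{eq:inverse} gives $m(S)=\beta^2_n(S)<0$, a contradiction.
\end{proof}

\section{Whitney labelings and the braid relation}\label{sec:labelings}

\subsection{Chain-edge labelings}
We recall the setting of \cite[Section 3.3]{GH}. In this section a \emph{chain} of $P$ is a saturated chain that starts at $\zero$.

A \emph{CR-labeling} $\lambda$ assigns to each chain of length $k$ a word of length $k$ over a poset of labels, so that initial segments receive the corresponding prefixes. It is required that, for each chain ending at $x$ and each $y\ge x$, exactly one extension to $y$ has strictly increasing new labels. A word $v$ has an \emph{ascent} at $i$ if $v_i<v_{i+1}$.

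The \emph{rank two switching property} says that a maximal chain $\cc$ with an ascent at $i$ has a unique companion $U_i(\cc)$ that differs from it only at rank $i$ and whose word is obtained by transposing letters $i$ and $i+1$. The new element must depend only on the part of $\cc$ up to rank $i+1$. These \emph{exchanges} are therefore defined on shorter chains as well. They generate an equivalence relation $\sim$. The poset $Q_\lambda(P)$ consists of the classes, with cover relations induced by extending a chain by one step.

The labeling satisfies the \emph{braid relation} if $U_iU_{i+1}U_i(\cc)=U_{i+1}U_iU_{i+1}(\cc)$ whenever $\cc$ has ascents at both $i$ and $i+1$. It is \emph{cancellative} if any two equivalent extensions $\cc\cup\dd$ and $\cc\cup\dd'$ of a chain $\cc$ are connected by exchanges at ranks above the top of $\cc$. A \emph{generalized Whitney labeling} has both properties.

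We use the following facts from \cite[Sections 3, 4.2 and 6.2]{GH}, for a CR-labeling with the rank two switching property.
\begin{enumerate}
\item[(F1)] The number of ascent-free chains of length $k$ is $|w_k(P)|$. More generally, $\beta_k(P;S)$ counts the chains of length $k$ with ascent set $S^c$.
\item[(F2)] Repeated exchanges turn any chain into an ascent-free chain. If the braid relation holds, then each class contains only one ascent-free chain.
\item[(F3)] Two ascent-free words that are connected by transpositions of adjacent, distinct, comparable letters are equal.
\item[(F4)] Let $\lambda$ be a generalized Whitney labeling. Taking the classes of initial segments is a bijection from the chains of $P$ to the chains of $Q_\lambda(P)$. It preserves words for an edge labeling $\lambda^*$ of $Q_\lambda(P)$ in which every interval has a unique ascent-free maximal chain. Moreover, $\beta_k(Q_\lambda(P);S)$ counts the chains of length $k$ with ascent set $S$.
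\end{enumerate}

\subsection{When $Q_\lambda(P)$ is a Whitney dual}
The main observation is that an exchange can be undone in only one way.

\begin{lemma}\label{lem:words}
Suppose that each class contains exactly one ascent-free chain. Then equivalent chains with the same word are equal, and $\lambda$ is a generalized Whitney labeling.
\end{lemma}

\begin{proof}
Let $\cc$ and $\cc'$ have ascents at $i$, with $U_i(\cc)=U_i(\cc')$. They agree outside rank $i$, and both are increasing between ranks $i-1$ and $i+1$. Since $\lambda$ is a CR-labeling, $\cc=\cc'$.

Now let $\cc\sim\cc'$ have the same word. A sequence of exchanges that makes $\cc$ ascent-free can also be applied to $\cc'$, and it makes $\cc'$ ascent-free. By hypothesis the two results are equal. Undoing the exchanges one at a time gives $\cc=\cc'$.

The two sides of the braid relation are equivalent and have the same word, so they are equal.

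Finally, let $\cc\cup\dd\sim\cc\cup\dd'$. After exchanges above $\cc$, we may assume that their words are $zv$ and $zv'$, where $z$ is the word of $\cc$ and the words $v,v'$ are ascent-free. The words $zv$ and $zv'$ are connected by transpositions as in (F3). Deleting the first occurrence of a fixed letter from every word in such a sequence gives another such sequence, possibly with repetitions. Doing this for the letters of $z$ in turn connects $v$ to $v'$. By (F3) we have $v=v'$, so the two chains are equal. Hence $\lambda$ is cancellative.
\end{proof}

A poset is \emph{bowtie-free} if no two distinct elements are both covered by two distinct elements. A bounded poset of rank $k$ is \emph{snellable} if it has an EL-labeling in which the labels on each maximal chain form a permutation of $[k]$; see \cite{McNamara}.

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
By (F2) and Lemma~\ref{lem:words}, (1) implies (2). By (F1), (F4) and Lemma~\ref{lem:flag}, (2) implies (3). Clearly (3) implies (4). If (4) holds, then by (F1) the chains of length $k$ have as many classes as ascent-free members. Every class contains an ascent-free chain, so every class contains exactly one. Lemma~\ref{lem:words} then gives (1).

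Assume these conditions. Both remaining properties pass to subintervals, so it suffices to consider an interval $[\zero,Y]$. Let $v_1\cdots v_k$ be the word of the ascent-free chain in the class $Y$. For $X\le Y$, define $I(X)\subseteq[k]$ as follows. For each letter that occurs $m$ times in the words of $X$, include the positions of its first $m$ occurrences in $v$. The set $I(X)$ gains one element along each cover relation, and we label the cover by that element.

Each maximal chain of $[\zero,Y]$ then receives a permutation $\sigma$ of $[k]$, and its $\lambda^*$-word is $v_{\sigma_1}\cdots v_{\sigma_k}$. The ascent-free chain receives the identity. An exchange at rank $i$ transposes $\sigma_i$ and $\sigma_{i+1}$.

We claim that the $\lambda^*$-word has an ascent at $i$ if and only if $\sigma_i>\sigma_{i+1}$. An exchange always moves a larger letter in front of a smaller one. So a sequence of exchanges reverses a given pair of entries at most once. If $\sigma_i>\sigma_{i+1}$, then this pair must be reversed on the way to the identity, and hence $v_{\sigma_i}<v_{\sigma_{i+1}}$. Conversely, if there is an ascent at $i$, then we can begin with $U_i$ and continue to the identity. The pair is not reversed again, so $\sigma_i>\sigma_{i+1}$.

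By the claim and (F4), every subinterval has a unique maximal chain that is increasing for the new labels. All maximal chains of the subinterval carry the same set of new labels, so the increasing one is lexicographically first. Thus $[\zero,Y]$ is snellable.

Suppose that $I(X)=I(X')$. Take the maximal chain through $X$ that is increasing below $X$ and above $X$, and take the corresponding chain through $X'$. They receive the same permutation, so they have the same word. By Lemma~\ref{lem:words} they are equal, and $X=X'$. Hence $I$ is injective. If $Z$ covers distinct elements $X$ and $X'$, then $I(Z)=I(X)\cup I(X')$, which determines $Z$. So $[\zero,Y]$ is bowtie-free.
\end{proof}

This answers the second part of \cite[Question 7.4]{GH} for the intervals of $Q_\lambda(P)$. In \cite[Section 6]{GH} snellability was obtained under the assumption that the interval is bowtie-free, and that assumption can now be dropped.

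\begin{example}\label{ex:nolabeling}
Let $P$ have a CR-labeling with the rank two switching property. Fix an interval $[x,y]$ of length $r$ and a chain ending at $x$, and take its increasing extension to $y$. By exchanges we can move any $i$ of the $r$ new labels in front of the others, keeping them in increasing order. Different choices give different increasing extensions of length $i$, and these must end at different elements. So $[x,y]$ has at least $\binom ri$ elements of rank $\rho(x)+i$.

It follows that the ordinal sum of antichains of sizes $1,8,8,8,8,1$ has no such labeling, since $8<\binom52$. For the same reason, $G(8,R,d,L)$ has none when $L$ is large compared with $R$. All these posets have flag Whitney duals by Theorem~\ref{thm:main}(b).

The same bound gives new duals from the posets treated in \cite{GH}, such as geometric lattices and noncrossing partition lattices. Keep only the ranks $0=s_0<s_1<\dots<s_j$. If all differences $s_{i+1}-s_i$ are at least two, then the resulting poset is $6$-thick and has a Whitney dual. If they are all at least three, then it is $20$-thick and has a flag Whitney dual.
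\end{example}

\section{Open questions and further work}\label{sec:open}

We have found the exact thickness that guarantees a Whitney dual, and the exact thickness that guarantees a layered flag Whitney dual. For arbitrary flag duals, with no assumption on rank sizes, we have shown only that the threshold lies between four and eight.

\begin{question}
Does every $4$-thick poset have a flag Whitney dual?
\end{question}

By Theorem~\ref{thm:main}(c), a bounded counterexample would need a rank with few elements. By Theorem~\ref{thm:sharp}(b), a positive answer would need duals that are not layered.

Theorem~\ref{thm:braid} shows that $Q_\lambda(P)$ is never a Whitney dual when the braid relation fails. It does not rule out a different construction.

\begin{question}
Does every poset that has a CR-labeling with the rank two switching property have a flag Whitney dual?
\end{question}

\end{document}
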